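\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Exponential polytopes via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

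\begin{abstract}
We give a short proof of the theorem of Gao, Lam and Xue that the exponential of a rational polytope is a toric polytope whose canonical form is given by the dual lattice function. The coefficients of the numerator of this function are the values at lattice points of a continuous function supported on a zonotope. Continuity forces the coefficients on the boundary of the zonotope to vanish, which excludes poles at infinity. The residues are then computed by a telescoping sum.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Dual lattice functions and canonical forms}
A \emph{positive geometry} is a semialgebraic region in a projective variety that carries a distinguished rational top-form, whose residues are the corresponding forms of its boundary components \cite{ABL,Lam}. Polytopes in projective space are the basic examples. Gao, Lam and Xue \cite{GLX} found a multiplicative counterpart. To a full-dimensional rational polytope $P\subset\R^d$ they attach the \emph{dual lattice function}
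\[
K_P(\by)=\sum_{\bv\in\Z^d}\varphi_P(\bv)\,\by^{-\bv},
\qquad
\varphi_P(\bv)=\exp\Big(\min_{\bx\in P}\bv(\bx)\Big).
\]
Their main theorem \cite[Theorem~5.11]{GLX} says that $\exp(P)\subset\R_{>0}^d$, placed in a toric compactification of $(\CC^\times)^d$, is a positive geometry of a special kind, called a \emph{toric polytope}, and that its canonical form is
\[
\Theta_P=K_P(\by)\,\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_d}{y_d}.
\]
In this paper we give a simpler proof of that theorem (Theorem~\ref{thm:main}).

\subsection{Finite differences and continuity}
The theorem has two substantial parts: $\Theta_P$ has no pole outside the torus, and its residue along a facet $F$ is $\Theta_F$. In \cite{GLX}, which contains the only earlier proof that we know of, the first part takes three steps. One shows that $K_P$ is a valuation, by a case analysis of the faces of a sliced polytope. One then triangulates $P$ and derives a formula for simplices in terms of the ``fundamental star'' of the normal fan. Finally, one bounds the degree of each term of that formula \cite[Sections~4.1--4.2]{GLX}. For the second part, $K_P$ is written as an alternating sum over cones, the residue of each term is computed, and the results are matched with the normal fan of $F$ \cite[Section~4.3]{GLX}.

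We need none of these steps. Clearing the denominator of $K_P$ amounts to applying to $\varphi_P$ one difference operator for each facet. We apply these operators on all of $\R^d$ instead of only on $\Z^d$. The resulting function vanishes outside the zonotope generated by the facet normals. Since it is \emph{continuous}, it also vanishes on the boundary of the zonotope (Proposition~\ref{prop:numerator}), and this rules out poles at infinity (Proposition~\ref{prop:degree}). Restricting the numerator to a facet sums a first difference along a line, so the residue is obtained by telescoping (Proposition~\ref{prop:residue}). We use the definitions of \cite{GLX} but none of its results. The only outside inputs are the textbook facts stated in Section~\ref{sec:prelim}.

\subsection{Box splines and Laplace transforms}
Our operators are borrowed from the theory of exponential box splines \cite{Ron,DM}, where they turn a function supported on a cone into one supported on a zonotope; see \cite[Section~2]{DP}. The special role of the interior lattice points of the zonotope is also familiar for box splines (see, for example, \cite{Lenz}). Our computation on a single cone is the classical fundamental parallelepiped argument \cite[Chapter~3]{BR}, which \cite{GLX} also uses to prove rationality. The description of the Newton polytope of the numerator that comes out of it is essentially \cite[Corollary~4.8]{GLX}; our contribution is to obtain it from continuity. The telescoping sum is in the spirit of \cite[Section~7.4.2]{ABL}, where the residues for an ordinary polytope are read off from a Laplace integral. The final induction on dimension follows \cite{GLX}.

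\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:function} we recall $K_P$ and compute its numerator, and in Section~\ref{sec:properties} we deduce the degree and residue properties. Section~\ref{sec:toric} recalls toric polytopes and proves the main theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and toric varieties}\label{sub:tori}
Let $L$ be a lattice of rank $d$ with dual $L^\vee$, and let $T=L\otimes_\Z\CC^\times$. A basis of $L$ gives coordinates $\bz$ on $L\otimes_\Z\R=\R^d$, dual coordinates $\bv$ on $L^\vee\otimes_\Z\R=\R^d$, and coordinates $\by$ on $T=(\CC^\times)^d$. The exponential map $y_j=e^{z_j}$ is a diffeomorphism from $\R^d$ onto $\R^d_{>0}\subset T$. The basis also determines an orientation of $\R^d_{>0}$ and the form
\[
\omega_T:=\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_d}{y_d}.
\]
A change of basis multiplies the orientation and $\omega_T$ by the same sign, so we may work in any basis. Every primitive vector of $L$ or of $L^\vee$ is the first vector of a basis of that lattice.

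By a \emph{toric compactification} of $T$ we mean a projective normal toric variety $X$ with dense torus $T$. We use two standard facts about it \cite[Chapter~3]{CLS}.
\begin{itemize}
\item[(T1)] The prime divisors contained in $X\setminus T$ correspond to the primitive generators $\bw\in L$ of the rays of a complete fan. If $\bw$ is the first basis vector, then $\by$ extends to coordinates on an open subset $\CC\times(\CC^\times)^{d-1}$ of $X$, in which the divisor of $\bw$ is $\{y_1=0\}$.
\item[(T2)] If $T'\subset T$ is a translate of a subtorus, then the normalization of the closure of $T'$ in $X$ is a toric compactification of $T'$. (Normalization is finite and is an isomorphism over $T'$, and the action of the subtorus lifts to it.)
\end{itemize}
For a saturated sublattice $L\subset\Z^m$, the variety $X(L)$ of \cite{GLX} is the normalization of the closure of $T\subset(\CC^\times)^m$ in $\Pbb^m$. By (T2), it is a toric compactification of $T$.

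\subsection{Polytopes and normal fans}\label{sub:polytopes}
Throughout, $P\subset L\otimes_\Z\R$ is a full-dimensional polytope with rational facet normals and with facets $F_1,\ldots,F_n$. We write
\[
P=\{\bz \mid \bu_i(\bz)\geq b_i\text{ for }i=1,\ldots,n\},
\]
where $\bu_i\in L^\vee$ is the primitive inner normal of $F_i$ and $b_i\in\R$. The function $\bv\mapsto\min_{\bx\in P}\bv(\bx)$ is continuous on $L^\vee\otimes_\Z\R$, is linear on each cone of the normal fan of $P$, and takes the value $b_i$ at $\bu_i$. The normal fan is complete, and its rays are generated by the $\bu_i$. Like every fan, it has a simplicial refinement with the same rays \cite[Proposition~11.1.7]{CLS}.

\section{The dual lattice function}\label{sec:function}

\subsection{The definition}
\begin{definition}[\cite{GLX}]\label{def:K}
For $\bv\in L^\vee\otimes_\Z\R$, let $\varphi_P(\bv):=\exp(\min_{\bx\in P}\bv(\bx))$. For $\by=\exp(\bz)$ with $\bz\in\Int(P)$, set
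\begin{equation}\label{eq:K}
K_P(\by):=\sum_{\bv\in L^\vee}\varphi_P(\bv)\,\by^{-\bv}
=\sum_{\bv\in L^\vee}\exp\Big(\min_{\bx\in P}\bv(\bx-\bz)\Big),
\qquad \Theta_P:=K_P\,\omega_T.
\end{equation}
\end{definition}

If $P$ contains the ball of radius $\epsilon$ about $\bz$, then the term indexed by $\bv$ lies in $(0,e^{-\epsilon|\bv|}]$. Hence the series converges, and
\begin{equation}\label{eq:positive}
K_P>0\quad\text{on }\exp(\Int(P)).
\end{equation}
The second sum in \eqref{eq:K} does not depend on the choice of origin, and neither does $\omega_T$. A polytope of lower dimension, such as a facet of $P$, is always regarded as full-dimensional in its affine span, with the lattice of vectors of $L$ parallel to that span. For a point, the function is $1$.

\subsection{Formula for the numerator}
For $i=1,\ldots,n$, define a binomial, and an operator on functions $f\colon L^\vee\otimes_\Z\R\to\R$, by
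\[
D_i(\by):=1-e^{b_i}\by^{-\bu_i},\qquad
(\nabla_i f)(\bv):=f(\bv)-e^{b_i}f(\bv-\bu_i).
\]
These operators commute. Shifting the index of summation gives
\begin{equation}\label{eq:shift}
D_i(\by)\sum_{\bv\in L^\vee}f(\bv)\,\by^{-\bv}=\sum_{\bv\in L^\vee}(\nabla_if)(\bv)\,\by^{-\bv}
\end{equation}
whenever the series on the left converges absolutely, and then so does the one on the right. Let
\[
B:=\nabla_1\cdots\nabla_n\varphi_P,\qquad Z:=[0,\bu_1]+\cdots+[0,\bu_n].
\]

\begin{proposition}\label{prop:numerator}
The function $B$ vanishes outside the interior of the zonotope $Z$. Consequently, $K_P$ extends to the rational function
\begin{equation}\label{eq:fraction}
K_P=\frac{N}{D_1\cdots D_n},\qquad\text{where}\quad N(\by):=\sum_{\bv\in\Int(Z)\cap L^\vee}B(\bv)\,\by^{-\bv}.
\end{equation}
\end{proposition}

\begin{proof}
A simplicial refinement of the normal fan with the same rays partitions $L^\vee\otimes_\Z\R$ into finitely many relatively open cones $C=\sum_{i\in I}\R_{>0}\bu_i$ with linearly independent generators, including $C=\{0\}$. Thus $\varphi_P$ is the sum of the functions $f=\one_C\,\varphi_P$. Such an $f$ is zero off the linear span of $C$, and on that span it is given by
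\[
f\Big(\sum_{i\in I}t_i\bu_i\Big)=\prod_{i\in I}e^{b_it_i}\,\one_{t_i>0}.
\]
For $i\in I$, applying $\nabla_i$ replaces the factor $\one_{t_i>0}$ by $\one_{t_i>0}-\one_{t_i>1}=\one_{0<t_i\leq1}$. So $(\prod_{i\in I}\nabla_i)f$ vanishes outside $\sum_{i\in I}[0,\bu_i]$. Moreover, if a function $g$ vanishes outside a set $S$, then $\nabla_jg$ vanishes outside $S+[0,\bu_j]$. Using this for each $j\notin I$ and summing over the cones, we find that $B$ vanishes outside $Z$.

Now $B$ is continuous, being a finite linear combination of translates of $\varphi_P$. Therefore it vanishes on the boundary of $Z$ as well. Formula \eqref{eq:fraction} follows by applying \eqref{eq:shift} $n$ times.
\end{proof}

\begin{example}\label{ex:interval}
Let $P=[a,b]\subset\R$. Then $Z=[-1,1]$ and
\[
B(v)=\begin{cases}
e^{bv}-e^{a-b}e^{av}&\text{if }-1\leq v\leq 0,\\
e^{av}-e^{a-b}e^{bv}&\text{if }0\leq v\leq 1.
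\end{cases}
\]
The contributions of the individual cones need not vanish on the boundary of $Z$. At $v=1$, the cone $\R_{>0}$ contributes $e^a$ and the cone $\{0\}$ contributes $-e^a$. Continuity accounts for all such cancellations at once. The only interior lattice point of $Z$ is $0$, so we recover \cite[Example~3.11]{GLX}:
\[
K_{[a,b]}(y)=\frac{1-e^{a-b}}{(1-e^ay^{-1})(1-e^{-b}y)}.
\]
\end{example}

\section{Properties of $K_P$}\label{sec:properties}
In this section we assume $d\geq1$.

\subsection{The degree property}
\begin{proposition}\label{prop:degree}
Let $X$ be a toric compactification of $T$. Then $\Theta_P$ has no pole along any prime divisor contained in $X\setminus T$.
\end{proposition}

\begin{proof}
By (T1), we may take the divisor to be $\{y_1=0\}$. Let $u_{i1}$ be the first coordinate of $\bu_i$, and put
\[
M:=\sum_{i=1}^n\max(u_{i1},0)=\max_{\bv\in Z}v_1.
\]
The lowest exponent of $y_1$ in $D_1\cdots D_n$ is $-M$. Every exponent of $y_1$ in $N$ is larger than $-M$, because $v_1<M$ on $\Int(Z)$. So $K_P$ vanishes along $\{y_1=0\}$, and this cancels the simple pole of $\omega_T$.
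\end{proof}

\subsection{Residues on facets}
For a facet $F=F_i$, let $T_F:=\{D_i=0\}\subset T$. Our sign conventions are that $\Res_{g=0}\big(\frac{dg}{g}\wedge\eta\big)=\eta|_{g=0}$, and that the inner normal followed by an oriented basis for $F$ is an oriented basis for $P$.

\begin{proposition}\label{prop:residue}
For each facet $F$ of $P$, the hypersurface $T_F$ is a translate of a subtorus, and $\exp(F)$ is Zariski dense in it. The form $\Theta_P$ has a simple pole along $T_F$, and $\Res_{T_F}\Theta_P=\Theta_F$.
\end{proposition}

\begin{proof}
Say $F=F_1$. Choose the origin and the basis so that $b_1=0$ and $\bu_1=(1,0,\ldots,0)$, and let a prime denote deletion of the first coordinate. Then $P\subset\{z_1\geq0\}$, the facet $F$ is full-dimensional in $\{z_1=0\}=\R^{d-1}$ with lattice $\Z^{d-1}$, and $T_F=\{y_1=1\}$. This proves the first assertion.

The first coordinate is zero at the vertices of $F$ and positive at the other vertices of $P$. Computing $\varphi_P$ as a minimum over the vertices, we get for each $\bv'$
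\begin{equation}\label{eq:limits}
\lim_{k\to+\infty}\varphi_P(k,\bv')=\varphi_F(\bv'),\qquad
\lim_{k\to-\infty}\varphi_P(k,\bv')=0.
\end{equation}
Let $G:=\nabla_2\cdots\nabla_n\varphi_P$, so that $B(k,\bv')=G(k,\bv')-G(k-1,\bv')$. We telescope, and apply \eqref{eq:limits} to each of the finitely many translates of $\varphi_P$ that make up $G$:
\[
\sum_{k\in\Z}B(k,\bv')=\lim_{k\to+\infty}G(k,\bv')-\lim_{k\to-\infty}G(k,\bv')
=(\nabla'_2\cdots\nabla'_n\varphi_F)(\bv'),
\]
where $(\nabla_i'f)(\bv'):=f(\bv')-e^{b_i}f(\bv'-\bu_i')$. The left-hand side is the coefficient of $(\by')^{-\bv'}$ in $N(1,\by')$. As in \eqref{eq:shift}, the operator $\nabla_i'$ corresponds to multiplication by $D_i(1,\by')$. Hence
\[
N(1,\by')=D_2(1,\by')\cdots D_n(1,\by')\,K_F(\by')
\qquad\text{for }\by'\in\exp(\Int(F)),
\]
the interior being taken in $\R^{d-1}$. On this Zariski dense subset of $T_F$ the factors $D_2,\ldots,D_n$ are positive, since $\Int(F)$ meets no other facet. Thus $D_1K_P=N/(D_2\cdots D_n)$ has no pole along $T_F$, and it restricts there to $K_F$, which is nonzero. Since $D_1=1-y_1^{-1}$, we have
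\[
\Theta_P=\frac{dy_1}{y_1-1}\wedge\Big(D_1K_P\,\frac{dy_2}{y_2}\wedge\cdots\wedge\frac{dy_d}{y_d}\Big),
\]
and the proposition follows.
\end{proof}

\begin{example}
Let $P$ be the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$. Its normals are $(1,0)$, $(0,1)$, $(-1,-1)$, and $Z$ is a hexagon whose only interior lattice point is the origin. Expanding the three operators gives $B(0)=1-3e^{-1}+3e^{-1}-e^{-1}$, so
\[
K_P(\by)=\frac{1-e^{-1}}{(1-y_1^{-1})(1-y_2^{-1})(1-e^{-1}y_1y_2)}.
\]
Removing the first factor of the denominator and setting $y_1=1$ leaves the function $K_{[0,1]}(y_2)$ of Example~\ref{ex:interval}.
\end{example}

\section{Toric polytopes}\label{sec:toric}

\subsection{Positive geometries}
We recall the definitions from \cite{ABL,Lam,GLX}. Let $X$ be an irreducible normal projective variety of dimension $d$, defined over $\R$. Let $E\subset X(\R)$ be a semialgebraic set which is the closure of its interior, and assume that this interior is an oriented $d$-manifold. Each irreducible component $Y$ of the Zariski closure of $\partial E$ gives a \emph{boundary component} $(Y,E_Y)$, where $E_Y$ is the closure of the interior of $E\cap Y$ in $Y(\R)$, with the induced orientation. As in \cite{GLX}, where the varieties attached to faces are normalizations by definition, we replace $Y$ by its normalization. For exponential polytopes this changes nothing inside $T$, so it affects neither $E_Y$ nor the residue along $Y$.

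\begin{definition}
The pair $(X,E)$ is a \emph{positive geometry} with \emph{canonical form} $\Omega$ in the following cases.
\begin{itemize}
\item $d=0$, the set $E=X$ is a point, and $\Omega=\pm1$ according to the orientation.
\item $d>0$, all boundary components are positive geometries, and $\Omega\neq0$ is the only rational $d$-form on $X$ that has simple poles along the boundary components, with residues equal to their canonical forms, and has no other poles.
\end{itemize}
\end{definition}

\begin{definition}[{\cite[Definition~5.9]{GLX}}]\label{def:toric}
A \emph{toric polytope} is a positive geometry $(X,E)$ for which
\begin{enumerate}
\item the variety $X$ is normal, projective and toric;
\item all boundary components, if there are any, are toric polytopes;
\item the set $E$ is a closed topological ball;
\item the canonical form has constant sign on $\Int(E)$.
\end{enumerate}
\end{definition}

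\subsection{Exponential polytopes}
We can now state the main theorem. For rational $P$ and $X=X(L)$, it is \cite[Theorem~5.11]{GLX}.

\begin{theorem}\label{thm:main}
Let $P\subset L\otimes_\Z\R$ be a full-dimensional polytope with rational facet normals, and let $X$ be a toric compactification of $T$. Then $(X,\exp(P))$ is a toric polytope, and its canonical form is $\Theta_P$.
\end{theorem}

Uniqueness of the form rests on a well-known fact. We include its proof because $X$ may be singular.

\begin{lemma}\label{lem:unique}
If $d\geq1$, then a rational $d$-form on $X$ with no pole along any prime divisor is zero.
\end{lemma}

\begin{proof}
Such a form is regular on $T$, so it equals $g\,\omega_T$ for a Laurent polynomial $g$. Suppose that $\by^{\bv}$ occurs in $g$. The charts of (T1) show that $\bv(\bw)\geq1$ for every ray generator $\bw$ of the fan of $X$. This is impossible, since the rays of a complete fan do not lie in a half-space.
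\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $d$. For $d=0$ we have a point with the form $1$, up to orientation. Let $d\geq1$. The set
\[
\exp(P)=\{\by\in\R^d_{>0}\mid D_i(\by)\geq0\text{ for all }i\}
\]
is semialgebraic. The exponential map is a diffeomorphism onto an open subset of $X(\R)$, so $\exp(P)$ is a closed ball whose boundary is the union of the sets $\exp(F)$ over the facets $F$. By the first assertion of Proposition~\ref{prop:residue}, the components of the Zariski closure of this boundary are the closures $\overline{T_F}\subset X$, and $\overline{T_F}\cap\exp(P)=\exp(F)$. The boundary components are therefore the pairs $(X_F,\exp(F))$, where $X_F$ is the normalization of $\overline{T_F}$. By (T2) and the induction hypothesis, each of them is a toric polytope with canonical form $\Theta_F$.

By \eqref{eq:fraction} and Proposition~\ref{prop:degree}, the form $\Theta_P$ has poles only along the divisors $\overline{T_F}$. By Proposition~\ref{prop:residue}, these poles are simple, with residues $\Theta_F$. The difference of two forms with these properties has no poles, so it is zero by Lemma~\ref{lem:unique}. Finally, \eqref{eq:positive} shows that $\Theta_P$ is nonzero and has constant sign on the interior of $\exp(P)$. Hence $(X,\exp(P))$ is a positive geometry with canonical form $\Theta_P$, and all four conditions of Definition~\ref{def:toric} hold.
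\end{proof}

\begin{remark}
In \cite{GLX}, the dual lattice function is also defined with a base $y_0$ in place of $e$. For $y_0>1$, this amounts to replacing $P$ by $(\ln y_0)P$. Since we allow the $b_i$ to be real, Theorem~\ref{thm:main} covers every such base.
\end{remark}

\end{document}
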